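\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of non-explosion for branched rough differential equations with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

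\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ying's non-explosion criterion for branched rough differential equations with unbounded drift and unbounded rough coefficient. The growth conditions in this criterion say that, after a change of units in time and space, the coefficients are bounded and the noise is small. In those units a single linear inequality controls the remainder of the solution. The proof also reaches the endpoint growth exponent, which was previously excluded. The same estimate gives Ying's second non-explosion principle, for coefficients with decaying higher derivatives, in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Rough path theory \cite{Lyo98} solves a differential equation with an irregular driving signal by treating finitely many iterated integrals of the signal as part of the data. When no chain rule is imposed, these integrals are indexed by rooted trees, and one arrives at Gubinelli's branched rough paths \cite{Gub10}. This article concerns the branched rough differential equation (bRDE)
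\begin{equation}\label{eq:bRDE}
  \mathrm{d}Y_t = b(Y_t)\dd t + \phi(Y_t)\dd\X_t, \qquad Y_0 = y_0\in\R^m,
\end{equation}
where $\X$ is $\gamma$-H\"older with $\gamma\in(\frac1{N+1},\frac1N]$. The question is how fast $b$ and $\phi$ may grow before solutions can explode.

Without drift and for $\gamma>\frac13$, criteria go back to Davie \cite{Dav08} and Lejay \cite{Lej12}. For geometric drivers we refer to \cite{RS17,BC20}. In the branched setting, strongly damping drifts are studied in \cite{BCMW22,CG25}, and driftless equations with Lipschitz elementary differentials in \cite{ABZ26}. Li and Ying \cite{LY25} found a criterion for $\gamma>\frac13$ which allows the derivatives of $\phi$ to be unbounded and the non-radial part of $b$ to be super-linear. Ying \cite{Yin26} extended it to all $\gamma$. His main theorem rules out explosion when
\begin{equation}\label{eq:ying}
  \langle x,b(x)\rangle\le\|x\|\,l(\|x\|),\quad
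  \|b(x)\|\le l(\|x\|)^{1+\kappa\gamma},\quad
  \|D^n\phi(x)\|\le l(\|x\|)^{(\theta-n\kappa)\gamma}
\end{equation}
for $n=0,\dots,N$. Here $\theta\in[0,1)$, $\kappa\in[0,\frac1N)$, and $l$ is non-decreasing with $\int^\infty \mathrm{d}r/l(r)=\infty$.

The proof in \cite{Yin26}, which is the only one we know of, expands the remainder of every Gubinelli derivative of $\phi(Y)$ and computes the power of $l$ carried by each term. This leads to a polynomial inequality of degree $N$ for the remainder of the solution. A continuity lemma and an escape-time lemma from \cite{LY25} then finish the argument.

We prove the theorem without any of these steps. The whole non-explosion argument consists of Lemma~\ref{lem:recentre}, Proposition~\ref{prop:local} and the proof of Theorem~\ref{thm:main}, and it uses no estimate from the literature. It also covers $\theta=1$. When $\gamma=\frac1N$ and $\kappa=0$, this is the largest possible value, by the examples in \cite[Section~5]{Yin26}. In Section~\ref{sec:beyond} we deduce from the same proposition the second principle of \cite{Yin26}, which was proved there for $m=1$. Appendix~\ref{app} contains the standard local theory, which \cite{Yin26} quotes without proof.

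\subsection{Strategy for non-explosion}

Consider a ball on which $l\le L$. Measure time in units of $L^{-1}$ and space in units of $L^{\kappa\gamma}$. By \eqref{eq:ying}, the drift and all derivatives of $\phi$ up to order $N$ then have size at most one. It is therefore enough to understand normalised coefficients over a short time.

For these we track one quantity, the error $J$ of the step-$N$ Euler expansion. The coefficients of this expansion solve a polynomial fixed point equation, which is a contraction in a weighted norm. Moving the base point preserves this equation up to a Taylor error. The result is a bound on $J_{st}-J_{su}-J_{ut}$ that is \emph{linear} in $J$, and splitting $[s,t]$ in two closes the estimate. In the original units, the noise moves the solution by at most $\frac12$ during a time of order $L^{-1}$. The radial condition on $b$ then shows that crossing the shell $\{k-1\le\|x\|\le k\}$ takes a time of order at least $1/l(k)$, for enough $k$ that these times have infinite sum.

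Each ingredient has precedents. The notion of solution, the splitting argument and the construction by Euler schemes are Davie's \cite{Dav08}. Chevyrev and Gubinelli \cite{CG25} use rescaling to reduce a priori bounds for coercive equations, bRDEs among them, to the case of small noise. Subtracting the noise and summing crossing times is the method of \cite{LY25}. Lemma~\ref{lem:recentre} is a quantitative form of the composition theorem for B-series \cite{But72,HW74}, of which rough path versions appear in \cite{Gub10,HK15,Lej20,BCMW22,BHLZ26,ABZ26}. Our use of a multiplicative recentring map is modelled on regularity structures \cite{Hai14}. What we add is the proof of that lemma by contraction, which needs no tree combinatorics, and the observation that the lemma and one rescaling account for both principles of \cite{Yin26}.

\subsection{Notations}

We fix $N\ge1$, $\gamma\in(\frac1{N+1},\frac1N]$ and $T>0$, and put $p=(N+1)\gamma$. Thus $N\gamma\le1<p$. The drift $b:\R^m\to\R^m$ is Borel and locally bounded, and $\phi=(\phi_1,\dots,\phi_d)$ is a family of $C^N$ vector fields on $\R^m$. Vectors carry the Euclidean norm, and $\|D^n\phi(x)\|$ is the largest of the operator norms $\|D^n\phi_a(x)\|$. For a path $Y$ we write
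\[
  \delta Y_{st}=Y_t-Y_s,\qquad \tau^r=\inf\{t:\|Y_t\|\ge r\}.
\]
In Section~\ref{sec:apriori}, the constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\gamma$ and $d$. Elsewhere they may also depend on the data of the equation.

\section{Preliminaries}

\subsection{Trees and branched rough paths}

Let $\CH$ be the commutative algebra spanned by forests of rooted trees with vertices labelled by $\{1,\dots,d\}$. Its unit $\one$ is the empty forest. We write $|f|$ for the number of vertices of a forest $f$, and $[f]_a$ for the tree obtained by attaching $f$ to a new root labelled $a$. The projection $\pi_n$ deletes all forests with more than $n$ vertices. The Connes--Kreimer coproduct is the algebra morphism $\Delta:\CH\to\CH\otimes\CH$ determined by
\[
  \Delta[f]_a=[f]_a\otimes\one+(\mathrm{id}\otimes[\,\cdot\,]_a)\Delta f .
\]
It preserves the total number of vertices.

\begin{definition}
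A $\gamma$-H\"older branched rough path is a family of algebra morphisms $\X_{st}:\CH\to\R$, $0\le s\le t\le T$, with the following properties. Put $\Gamma_{st}=(\X_{st}\otimes\mathrm{id})\Delta$. There is a constant $\|\X\|>0$ such that, for $s\le u\le t$ and $|f|\le N$,
\begin{equation}\label{eq:chen}
  \langle\X_{st},f\rangle=\langle\X_{ut},\Gamma_{su}f\rangle,
  \qquad
  |\langle\X_{st},f\rangle|\le\big(\|\X\|\,|t-s|^\gamma\big)^{|f|}.
\end{equation}
\end{definition}

The first identity is Chen's relation. Values on trees with more than $N$ vertices are irrelevant. We set them to zero, so that the bound in \eqref{eq:chen} holds for every forest. By definition, $\Gamma_{st}:\CH\to\CH$ is an algebra morphism and
\begin{equation}\label{eq:cocycle}
  \Gamma_{st}[f]_a=\langle\X_{st},[f]_a\rangle\one+[\Gamma_{st}f]_a .
\end{equation}

We work with finite sums $\bu=\sum_f u_f f$ having coefficients $u_f\in\R^m$. We call $u_\one$ the constant term and identify $v\in\R^m$ with $v\one$. A multilinear map on $\R^m$ acts on such sums by acting on the coefficients and multiplying the forests. For $\eps>0$, the norm
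\[
  \|\bu\|_\eps=\sum_f\|u_f\|\,\eps^{|f|}
\]
satisfies
\begin{equation}\label{eq:norm}
  \|Q(\bu_1,\dots,\bu_k)\|_\eps\le\|Q\|\prod_{i=1}^k\|\bu_i\|_\eps,
  \qquad \|[\bu]_a\|_\eps=\eps\|\bu\|_\eps
\end{equation}
for every $k$-linear map $Q$.

\subsection{Solutions}

For $y\in\R^m$ define
\[
  P_y(\bu)=\sum_{a=1}^d\sum_{k=0}^{N-1}\frac1{k!}\big[D^k\phi_a(y)\,\bu^{\otimes k}\big]_a .
\]
The coefficient of a tree $\tau$ in $P_y(\bu)$ involves only those $u_f$ with $|f|<|\tau|$. Hence the equation
\begin{equation}\label{eq:F}
  \F(y)=\pi_NP_y(\F(y))
\end{equation}
has a unique solution $\F(y)=\sum_{1\le|\tau|\le N}F_\tau(y)\,\tau$, where the sum is over trees. The $F_\tau$ are the elementary differentials, with symmetry factors included. By induction, $F_\tau$ is a constant times a contraction of $|\tau|$ copies of $\phi$, one for each vertex, which carry $|\tau|-1$ derivatives in total, one for each edge. The Euler increment is
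\[
  E_{st}(y)=\langle\X_{st},\F(y)\rangle .
\]

\begin{definition}\label{def:sol}
A continuous path $Y$ on a compact interval solves the bRDE if
\[
  J_{st}:=\delta Y_{st}-\int_s^tb(Y_r)\dd r-E_{st}(Y_s)
  \qquad\text{satisfies}\qquad
  \sup_{s<t}\frac{\|J_{st}\|}{|t-s|^p}<\infty .
\]
\end{definition}

These are exactly the path components of the controlled solutions used in \cite{Yin26}. This equivalence is well known, and we check it in Appendix~\ref{app:controlled}.

\section{An a priori estimate for solutions}\label{sec:apriori}

\subsection{Changing the base point}

\begin{lemma}\label{lem:recentre}
There is $c_0=c_0(\gamma,d)\in(0,1]$ with the following property. Suppose that $\|D^n\phi\|\le1$ on a convex set $K$ for $n=0,\dots,N$. Let $s\le u\le t$ and $\eps\in(0,c_0]$ satisfy $\|\X\|\,|t-s|^\gamma\le\eps$. For $y,z\in K$, put $w=z-y-E_{su}(y)$. Then
\begin{align}
  \|\Gamma_{su}\F(y)-E_{su}(y)-\F(z)\|_\eps&\lesssim\eps\,(\eps^N+\|w\|),\label{eq:recentre}\\
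  \|E_{st}(y)-E_{su}(y)-E_{ut}(z)\|&\lesssim\eps\,(\eps^N+\|w\|).\label{eq:defect}
\end{align}
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{su}$, and let $O(\cdot)$ refer to the norm $\|\cdot\|_\eps$. Only forests with at most $N^2$ vertices occur below. For these $\Gamma f=O(\eps^{|f|})$, by \eqref{eq:chen} and because $\Delta$ preserves the number of vertices. So $\Gamma$ preserves $O(\cdot)$ bounds. By \eqref{eq:cocycle},
\[
  \Gamma\F(y)=v+\G,
\]
where $v=E_{su}(y)$ and $\G$ has no constant term. We must estimate $\G-\F(z)$. The $F_\tau$ are $O(1)$ on $K$, so $v$, $\G$ and $\F(z)$ are all $O(\eps)$. This gives \eqref{eq:recentre} when $\|w\|>1$, and we assume from now on that $\|w\|\le1$.

For $x\in K$ and $\bu,\bu'=O(1)$, we have by \eqref{eq:F} and \eqref{eq:norm}
\begin{gather}
  \F(x)=P_x(\F(x))+O(\eps^{N+1}),\label{eq:fix}\\
  \|P_x(\bu)-P_x(\bu')\|_\eps\lesssim\eps\|\bu-\bu'\|_\eps .\label{eq:contract}
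\end{gather}
We show that $\G$ almost solves the equation for $\F(z)$. Since $\Gamma$ is multiplicative and satisfies \eqref{eq:cocycle}, $\Gamma P_y(\bu)$ and $P_y(\Gamma\bu)$ differ only by a constant term. Apply $\Gamma$ to \eqref{eq:fix} at $x=y$ and discard constant terms. Using $v=z-y-w$ and \eqref{eq:contract}, we get
\[
  \G=P_y(v+\G)+O(\eps^{N+1})=P_y(z-y+\G)+O(\eps^{N+1}+\eps\|w\|).
\]
By the binomial formula,
\[
  P_y(z-y+\G)=\sum_{a=1}^d\sum_{j=0}^{N-1}\frac1{j!}\big[Q_{a,j}\,\G^{\otimes j}\big]_a,
  \qquad
  Q_{a,j}=\sum_{i=0}^{N-1-j}\frac1{i!}D^{j+i}\phi_a(y)(z-y)^{\otimes i}.
\]
Since $K$ is convex, Taylor's theorem gives $\|Q_{a,j}-D^j\phi_a(z)\|\le\|z-y\|^{N-j}$. Also $\|z-y\|\lesssim\eps+\|w\|$. Replacing $Q_{a,j}$ by $D^j\phi_a(z)$ therefore costs $O(\eps(\eps+\|w\|)^N)$. As $\|w\|\le1$, we obtain
\[
  \G=P_z(\G)+O(\eps^{N+1}+\eps\|w\|).
\]
Subtracting \eqref{eq:fix} at $x=z$ and using \eqref{eq:contract} yields
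\[
  \|\G-\F(z)\|_\eps\lesssim\eps\|\G-\F(z)\|_\eps+\eps^{N+1}+\eps\|w\|,
\]
which is \eqref{eq:recentre} if $c_0$ is small.

Finally, Chen's relation gives $E_{st}(y)-E_{su}(y)-E_{ut}(z)=\langle\X_{ut},\G-\F(z)\rangle$. By \eqref{eq:chen}, the norm of this vector is at most $\|\G-\F(z)\|_\eps$. This proves \eqref{eq:defect}.
\end{proof}

\subsection{The size of the rough integral}

\begin{proposition}\label{prop:local}
There are $c,C>0$, depending only on $\gamma$ and $d$, with the following property. Let $A,\rho,h>0$, and let $Y$ be a solution on an interval $I$ of length at most $h$, with values in a convex set $K$. Suppose that, on $K$ and for $n=0,\dots,N$,
\begin{equation}\label{eq:hyp}
  \|b\|\le\rho/h,\qquad \|D^n\phi\|\le A\rho^{-n},\qquad
  \lambda:=A\|\X\|h^\gamma/\rho\le c .
\end{equation}
Then, for all $s<t$ in $I$,
\[
  \Big\|\delta Y_{st}-\int_s^tb(Y_r)\dd r\Big\|\le CA\|\X\|\,|t-s|^\gamma .
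\]
\end{proposition}

\begin{proof}
We change units by setting
\[
  \tilde Y_t=\frac{Y_{ht}}{\rho},\quad
  \tilde b(x)=\frac{h\,b(\rho x)}{\rho},\quad
  \tilde\phi(x)=\frac{\phi(\rho x)}{A},\quad
  \langle\tilde\X_{st},f\rangle=\Big(\frac A\rho\Big)^{|f|}\langle\X_{hs,ht},f\rangle .
\]
Then $\tilde\X$ is a branched rough path with $\|\tilde\X\|=\lambda$. Counting vertices and edges gives $\tilde F_\tau(x)=A^{-|\tau|}\rho^{|\tau|-1}F_\tau(\rho x)$. Hence $\tilde E_{st}(x)=E_{hs,ht}(\rho x)/\rho$, and $\tilde Y$ solves the rescaled equation. We may thus assume that $A=\rho=h=1$ and $\|\X\|=\lambda\le c\le c_0$.

Let $M=\sup_{s<t}\|J_{st}\|/|t-s|^p$, which is finite. Given $s<t$, pick any $u$ in the closed middle third of $[s,t]$. Apply \eqref{eq:defect} with $y=Y_s$, $z=Y_u$ and $\eps=\lambda|t-s|^\gamma$. Its left-hand side is $\|J_{st}-J_{su}-J_{ut}\|$. Since $N\gamma\le1<p$ and $|t-s|\le1$,
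\[
  \|w\|=\Big\|\int_s^ub(Y_r)\dd r+J_{su}\Big\|\le(1+M)|t-s|^{N\gamma}.
\]
So, for some $C_0=C_0(\gamma,d)$,
\[
  \|J_{st}\|\le M\big(|u-s|^p+|t-u|^p\big)+C_0\lambda(2+M)|t-s|^p .
\]
Dividing by $|t-s|^p$ and taking the supremum, we find
\[
  M\le qM+C_0\lambda(2+M),\qquad q=(2/3)^{p-1}<1 .
\]
If $C_0c\le(1-q)/2$, this gives $M\lesssim\lambda$. As $\|E_{st}(Y_s)\|\lesssim\lambda|t-s|^\gamma$, we conclude that $\|J_{st}+E_{st}(Y_s)\|\lesssim\lambda|t-s|^\gamma$, which is the claim.
\end{proof}

\section{Non-explosion of branched RDEs}

\subsection{Unbounded drift and unbounded derivatives}

\begin{assumption}\label{as:growth}
There are $\kappa\in[0,\frac1N)$ and a non-decreasing $l:\R_+\to[1,\infty)$ with $\int_1^\infty\mathrm{d}r/l(r)=\infty$ such that, for all $x\in\R^m$ and $n=0,\dots,N$,
\[
  \langle x,b(x)\rangle\le\|x\|\,l(\|x\|),\quad
  \|b(x)\|\le l(\|x\|)^{1+\kappa\gamma},\quad
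  \|D^n\phi(x)\|\le l(\|x\|)^{(1-n\kappa)\gamma}.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:growth}, for each $y_0$ there is $R<\infty$ such that every solution of \eqref{eq:bRDE}, on any interval $[0,T']\subseteq[0,T]$, satisfies $\sup_t\|Y_t\|<R$. If $b$ is continuous, a solution exists on all of $[0,T]$. If $b$ is locally Lipschitz and $\phi\in C^{N+1}$, it is unique.
\end{theorem}

\begin{remark}
This contains the theorem of \cite[Section~4.1]{Yin26}. Indeed, suppose that \eqref{eq:ying} holds for some $\theta\le1$, where $l$ may take values below one. Fix $r_0$ with $l(r_0)>0$. For $\|x\|\ge r_0$,
\[
  l(\|x\|)^{(\theta-n\kappa)\gamma}\le l(r_0)^{(\theta-1)\gamma}\,l(\|x\|)^{(1-n\kappa)\gamma},
\]
while for $\|x\|\le r_0$ the $D^n\phi$ are bounded by continuity. The exponents $(1-n\kappa)\gamma$ are positive. So Assumption~\ref{as:growth} holds with $l$ replaced by a large multiple of $1+l$. The same remark covers any other choice of norm for $D^n\phi$.

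Uniqueness does not follow from growth conditions alone, even when $\phi=0$. The local regularity in the last sentence of the theorem is the usual one for the fixed point argument invoked in \cite{Yin26}, and it is stated explicitly in \cite{LY25} for $N=2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call an integer $k\ge\|y_0\|+2$ \emph{good} if $l(k)^{\kappa\gamma}\le k$. If $\kappa=0$, all such $k$ are good. Otherwise, those that are not good satisfy $1/l(k)<k^{-1/(\kappa\gamma)}$, which is summable because $\kappa\gamma<1$. Since $\sum_k1/l(k)=\infty$ by the integral test,
\begin{equation}\label{eq:good}
  \sum_{k\text{ good}}\frac1{l(k)}=\infty .
\end{equation}
With $c,C$ from Proposition~\ref{prop:local}, fix $\eta\in(0,\frac18]$ such that $\|\X\|\eta^\gamma\le\min\{c,\frac1{2C}\}$. We claim that, if $k$ is good and a solution $Y$ reaches norm $k$, then
\begin{equation}\label{eq:crossing}
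  \tau^k-\tau^{k-1}>\eta/l(k).
\end{equation}

Suppose not, and write $L=l(k)$, $s=\tau^{k-1}$ and $t=\tau^k$. On $[s,t]$ the solution stays in $K=\{\|x\|\le k\}$. By Assumption~\ref{as:growth}, condition \eqref{eq:hyp} holds on $K$ with
\[
  A=L^\gamma,\qquad\rho=L^{\kappa\gamma}\ge1,\qquad h=\eta/L .
\]
Hence $W_u=Y_s+\int_s^ub(Y_r)\dd r$ satisfies $\|W_u-Y_u\|\le C\|\X\|\eta^\gamma\le\frac12$ for $u\in[s,t]$. For almost every such $u$, since $k$ is good,
\[
  \frac12\frac{\mathrm{d}}{\mathrm{d}u}\|W_u\|^2
  =\langle Y_u,b(Y_u)\rangle+\langle W_u-Y_u,b(Y_u)\rangle
  \le kL+L^{1+\kappa\gamma}\le2kL .
\]
Now $\|W_s\|=k-1$ and $\|W_t\|\ge k-\frac12$. Integrating over $[s,t]$ gives
\[
  k-\tfrac34\le\|W_t\|^2-\|W_s\|^2\le4k\eta\le k/2,
\]
which is false for $k\ge2$. This proves \eqref{eq:crossing}.

By \eqref{eq:good}, there is an integer $R$ such that the sum of $\eta/l(k)$ over the good $k\le R$ exceeds $T$. By \eqref{eq:crossing}, no solution reaches norm $R$ by time $T$. Given this bound, existence and uniqueness are local matters, and they are proved in Proposition~\ref{prop:wp}.
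\end{proof}

\subsection{Faster growth with decaying derivatives}\label{sec:beyond}

A different choice of $A$, $\rho$ and $h$ allows $\phi$ to grow linearly.

\begin{theorem}\label{thm:second}
Let $b=0$ and $\alpha\in[0,1]$. Let $l:\R_+\to[1,\infty)$ be non-decreasing, with $l(r)\lesssim1+r$ and with $l(2r)\lesssim l(r)$ for $r\ge1$. Suppose that, for all $x\in\R^m$,
\[
  \|D\phi(x)\|\le(\log l(\|x\|))^\gamma,\qquad
  \|D^n\phi(x)\|\le l(\|x\|)^{(1-n)\alpha}\quad(0\le n\le N,\ n\ne1).
\]
Then the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
Let $r=2^j\ge\max\{2,\|y_0\|\}$, and suppose that a solution $Y$ reaches norm $2r$. Put $s=\tau^r$. Let $t\le\tau^{2r}$ be the first time after $s$ at which $\|\delta Y_{st}\|=r/2$. On the ball $K=\{\|x-Y_s\|\le r/2\}$, the function $l(\|x\|)$ is comparable to $l(r)$, and $\log l(\|x\|)\lesssim j$. So, for a constant $C_1$ independent of $j$ and all small $\eta$, condition \eqref{eq:hyp} holds on $K$ with
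\[
  \rho=l(r)^\alpha\lesssim r,\qquad A=C_1\rho j^\gamma,\qquad h=\eta/j .
\]
If $t-s\le h$, Proposition~\ref{prop:local} gives $r/2\le CC_1\|\X\|\eta^\gamma\rho$. This fails once $\eta$ is small, independently of $j$. Hence $\tau^{2r}-\tau^r>\eta/j$. Since $\sum_j1/j=\infty$, we conclude as before.
\end{proof}

The result in \cite[Section~4.3]{Yin26} has $m=1$ and $\alpha\in[(N-1)\gamma,N\gamma)$. In place of $l(2r)\lesssim l(r)$, it assumes that $l(2r)/l(r)$ is monotone, which is a stronger condition here. A non-increasing ratio is bounded on $[1,\infty)$. A non-decreasing one is at most $2$, because $(l(2r)/l(r))^j\le l(2^jr)\lesssim1+2^jr$ for all $j$.

\appendix
\section{The local theory}\label{app}

The facts in this appendix are standard, and the proof of non-explosion does not use them. We derive them from Section~\ref{sec:apriori} to keep the article self-contained.

\subsection{Controlled solutions}\label{app:controlled}

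Let $\Y=Y+\bu$, where $\bu=\pi_{N-1}\bu$ has no constant term. In the language of \cite{Gub10,Yin26}, $\Y$ is \emph{controlled} by $\X$ if the coefficient of each forest $f$ in $\Y_t-\Gamma_{st}\Y_s$ is $O(|t-s|^{(N-|f|)\gamma})$. The composition $\phi_a(\Y)$ is the truncated Taylor expansion of $\phi_a$ at $Y$, so that $\sum_a[\phi_a(\Y)]_a=\pi_NP_Y(\bu)$. The rough integral $Z=\int\phi(\Y)\dd\X$ is characterised by
\[
  \delta Z_{st}=\langle\X_{st},\pi_NP_{Y_s}(\bu_s)\rangle+O(|t-s|^p).
\]
A controlled path is a solution in the sense of \cite{Yin26} if
\[
  \delta Y_{st}=\int_s^tb(Y_r)\dd r+\delta Z_{st}
  \qquad\text{and}\qquad
  \bu=\pi_{N-1}P_Y(\bu).
\]
The second equation is equivalent to $\bu=\pi_{N-1}\F(Y)$, and then $\pi_NP_Y(\bu)=\F(Y)$. The first equation therefore says that $J_{st}=O(|t-s|^p)$, as in Definition~\ref{def:sol}.

Conversely, let $Y$ satisfy Definition~\ref{def:sol}. It remains to see that $Y+\pi_{N-1}\F(Y)$ is controlled. Rescale as in Proposition~\ref{prop:local}, so that Lemma~\ref{lem:recentre} applies on a ball containing the path. For $t-s$ small, use \eqref{eq:recentre} with $u=t$, $y=Y_s$, $z=Y_t$ and $\eps=\|\X\|\,|t-s|^\gamma$. Here $w=O(|t-s|)=O(\eps^N)$, so
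\[
  \big\|Y_t+\F(Y_t)-\Gamma_{st}\big(Y_s+\F(Y_s)\big)\big\|_\eps\lesssim\eps^N .
\]
Deleting the trees with $N$ vertices from $\F$ changes the left-hand side by $O(\eps^N)$. Reading off coefficients gives the required bounds.

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:wp}
Suppose that $b$ is continuous and that every solution of \eqref{eq:bRDE}, on any $[0,T']\subseteq[0,T]$, satisfies $\sup_t\|Y_t\|<R$, where $R>\|y_0\|$. Then a solution exists on $[0,T]$. It is unique if $b$ is locally Lipschitz and $\phi\in C^{N+1}$.
\end{proposition}

\begin{proof}
Multiply $b$ and $\phi$ by a smooth cutoff equal to one near $\{\|x\|\le R\}$. A solution of the new equation solves the old one up to time $\tau^R$, so it never reaches norm $R$. The two equations thus have the same solutions, and we may assume that $b$ and $\phi$ have compact support.

\emph{Existence.} Choose $A$ and $h$ so that \eqref{eq:hyp} holds with $K=\R^m$ and $\rho=1$. On the grid of mesh $2^{-n}T$, define $Y^n$ by $Y^n_0=y_0$ and
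\[
  \delta Y^n_{st}=b(Y^n_s)(t-s)+E_{st}(Y^n_s)\qquad\text{for consecutive }s<t .
\]
Define $J^n$ as in Definition~\ref{def:sol}, with the integral replaced by its left Riemann sum. Then $J^n$ vanishes on single steps, and every longer grid interval has a grid point in its closed middle third. So the proof of Proposition~\ref{prop:local} applies on the grid. It gives $\|J^n_{st}\|\lesssim|t-s|^p$ and $\|\delta Y^n_{st}\|\lesssim|t-s|^\gamma$ for grid points with $|t-s|\le h$, uniformly in $n$. By the Arzel\`a--Ascoli theorem, a subsequence of the linear interpolations converges uniformly to a path $Y$. The bound on $J^n$ passes to the limit at dyadic times. It extends to all times because $\X_{st}$ is continuous in $(s,t)$ by \eqref{eq:chen}. Thus $Y$ is a solution.

\emph{Uniqueness.} Let $Y$ and $\bar Y$ be solutions with $Y_s=\bar Y_s$. Let $I=[s,s+h]\cap[0,T]$, and suppose that $\mu=\sup_I\|\bar Y-Y\|>0$. The definition of $\F$ commutes with taking products of equations and with invertible linear changes of coordinates. Hence, with $V=(\bar Y-Y)/\mu$, the pair $(Y,V)$ solves the bRDE with coefficients
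\[
  \hat g(y,v)=\Big(g(y),\ \frac{g(y+\mu v)-g(y)}{\mu}\Big),\qquad g\in\{b,\phi_1,\dots,\phi_d\}.
\]
On $I$, this pair takes values in the convex set $K=\R^m\times\{\|v\|\le1\}$. On $K$, the functions $\hat b$ and $D^n\hat\phi$ for $n\le N$ are bounded uniformly in $\mu\le2R$, since $b$ is Lipschitz and $\phi\in C^{N+1}$. For small $h$, Proposition~\ref{prop:local} with $\rho=1$ gives
\[
  1=\sup_I\|V\|\lesssim h+h^\gamma .
\]
This is a contradiction once $h$ is below a threshold that does not depend on $s$ or $\mu$. So $Y=\bar Y$ on $I$ and, step by step, on $[0,T]$.
\end{proof}

\begin{thebibliography}{BCMW22}

\bibitem[ABZ26]{ABZ26}
L.~Agabiti, A.~Bonicelli and L.~Zambotti.
Remainders of generalised Taylor expansions and a priori bounds for rough differential equations.
arXiv:2607.18635, 2026.

\bibitem[BC20]{BC20}
I.~Bailleul and R.~Catellier.
Non-explosion criteria for rough differential equations driven by unbounded vector fields.
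\emph{Ann. Fac. Sci. Toulouse Math.} 29 (2020), 721--759.

\bibitem[BCMW22]{BCMW22}
T.~Bonnefoi, A.~Chandra, A.~Moinat and H.~Weber.
A priori bounds for rough differential equations with a non-linear damping term.
\emph{J. Differential Equations} 318 (2022), 58--93.

\bibitem[BHLZ26]{BHLZ26}
Y.~Bruned, Y.~Hou, P.~Laubie and Z.~Zhu.
Banach fixed point and flow approach for rough analysis.
arXiv:2602.17437, 2026.

\bibitem[But72]{But72}
J.~C. Butcher.
An algebraic theory of integration methods.
\emph{Math. Comp.} 26 (1972), 79--106.

\bibitem[CG25]{CG25}
I.~Chevyrev and M.~Gubinelli.
Large field problem in coercive singular PDEs.
arXiv:2510.20716, 2025.

\bibitem[Dav08]{Dav08}
A.~M. Davie.
Differential equations driven by rough paths: an approach via discrete approximation.
\emph{Appl. Math. Res. Express} (2008), abm009.

\bibitem[Gub10]{Gub10}
M.~Gubinelli.
Ramification of rough paths.
\emph{J. Differential Equations} 248 (2010), 693--721.

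\bibitem[Hai14]{Hai14}
M.~Hairer.
A theory of regularity structures.
\emph{Invent. Math.} 198 (2014), 269--504.

\bibitem[HK15]{HK15}
M.~Hairer and D.~Kelly.
Geometric versus non-geometric rough paths.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 207--251.

\bibitem[HW74]{HW74}
E.~Hairer and G.~Wanner.
On the Butcher group and general multi-value methods.
\emph{Computing} 13 (1974), 1--15.

\bibitem[Lej12]{Lej12}
A.~Lejay.
Global solutions to rough differential equations with unbounded vector fields.
In \emph{S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. 2046, Springer, 2012, 215--246.

\bibitem[Lej20]{Lej20}
A.~Lejay.
Constructing general rough differential equations through flow approximations.
arXiv:2006.10309, 2020.

\bibitem[LY25]{LY25}
X.-M. Li and K.~Ying.
Strong completeness of SDEs and non-explosion for RDEs with coefficients having unbounded derivatives.
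arXiv:2502.08799, 2025.

\bibitem[Lyo98]{Lyo98}
T.~Lyons.
Differential equations driven by rough signals.
\emph{Rev. Mat. Iberoamericana} 14 (1998), 215--310.

\bibitem[RS17]{RS17}
S.~Riedel and M.~Scheutzow.
Rough differential equations with unbounded drift term.
\emph{J. Differential Equations} 262 (2017), 283--312.

\bibitem[Yin26]{Yin26}
K.~Ying.
Non-explosion principles for branched rough differential equations with unbounded coefficients.
arXiv:2606.09904, 2026.

\end{thebibliography}

\end{document}
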